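\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[parfill]{parskip}
\setlist[enumerate]{label=\arabic*),itemsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\title{Distant Faces with Lists of Size Three: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nevin extended Thomassen's 5-choosability theorem to graphs on a surface of genus $g$ with any number of special faces, each carrying a precolored edge and lists of size three. He requires the face-width and the distances between these faces to be exponential in $g$. We give a short proof, in which constant distance and face-width linear in $g$ suffice. The main step is an elementary sweeping argument showing that a precolored path on $k$ vertices affects a boundary with lists of size three only through $O(k)$ vertices. Together with the linear bound of Postle and Thomas for lists of size five, this bounds a minimal counterexample independently of the lengths of the special faces.
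\end{abstract}

\section{Background and Motivation}

Graphs are finite and simple. A \emph{list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its own list. Planar graphs can be colored from any lists of size five. This follows from a theorem of Thomassen \cite{T94}, which we quote in the form of \cite[Theorem 2.1]{PT2}.

\begin{theorem}\label{thom}
Let $G$ be a plane graph and $S$ a set of at most two vertices of its outer face, adjacent if there are two. Suppose that $G[S]$ is $L$-colorable, that the other vertices of the outer face have lists of size at least three, and that all remaining vertices have lists of size at least five. Then $G$ is $L$-colorable.
\end{theorem}

We replace the outer face by many faces and the plane by any surface. Surfaces are compact, connected and without boundary.

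\begin{defn}
Let $G$ be embedded on a surface $\Sigma$. A \emph{facial subgraph} of $G$ is the boundary of a component of $\Sigma\setminus G$. The \emph{face-width} $\mathrm{fw}(G)$ is the least number of points in which a noncontractible closed curve meets $G$. It is infinite if $\Sigma$ is the sphere.
\end{defn}

Our result is the following.

\begin{theorem}\label{main}
There is an absolute constant $D$ with the following property. Let $G$ be embedded on a surface of Euler genus $g$ with $\mathrm{fw}(G)\geq Dg$. Let $F_1,\ldots,F_m$ be facial subgraphs of $G$ at pairwise distance at least $D$, and let $x_iy_i\in E(F_i)$ for each $i$. Let $L$ be a list-assignment such that
\begin{enumerate}
\item every vertex outside $F_1\cup\cdots\cup F_m$ has a list of size at least five; and
\item for each $i$, the edge $x_iy_i$ is $L$-colorable and the other vertices of $F_i$ have lists of size at least three.
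\end{enumerate}
Then $G$ is $L$-colorable.
\end{theorem}

With both lower bounds replaced by $2^{\Omega(g)}$, this is the main theorem of Nevin \cite{N3}, which generalizes the theorem of Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle \cite{DLMP} on distant precolored vertices. Such faces arise when connected subgraphs precolored with two colors are deleted. Nevin's proof occupies three papers: \cite{N1,N2} treat suitably triangulated graphs without short separating cycles, and \cite{N3} removes these restrictions. We use no result from these papers.

The closest other work is the planar case, proved by Postle and Thomas \cite{PTmany}. From it we take the general plan: put a new vertex in each special face, cut the graph open along trees, and compare upper and lower bounds on its size. Their proof rests on the bottleneck theorem of Postle's thesis \cite{Pthesis}, which comes from a long analysis of the structures that can transmit a precoloring. A linear bound for a single precolored path, announced in \cite[Theorem 1.4]{PT1}, belongs to the same theory. Our Theorem \ref{screen} is a statement of that kind, and the simplification lies in its direct proof and in showing that it suffices. Moving a precolored path across a vertex with three consecutive neighbors on it is a device from \cite{PT2}, also used in \cite{N3}. Deriving exponential decay from a linear bound is standard in the theory of \cite{PThyp}.

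\section{Conventions and Structure of this Paper}

For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. Suppose colors have been assigned to some vertices, not necessarily properly or from their lists. The assignment \emph{extends to} a set $X$ of uncolored vertices if $X$ can be colored from its lists so that no edge with an end in $X$ joins two vertices of the same color.

\begin{obs}\label{improper}
In Theorem \ref{thom}, every assignment of colors to $S$ extends to the other vertices. The same holds for every assignment to an outer cycle of length at most four, if all other lists have size at least five.
\end{obs}

\begin{proof}
If $S=\{x,y\}$ and both have color $a$, give $y$ a new color $a'$, replace $a$ by $a'$ in the lists of the uncolored neighbors of $y$, and apply Theorem \ref{thom}. For the second statement, delete all but two consecutive vertices of the cycle, remove their colors from the lists of their neighbors, and apply the first.
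\end{proof}

A connected embedded graph with no noncontractible cycle lifts to the universal cover of the surface. It is therefore planar, with the same cyclic order of edges at each vertex up to reflection.

We quote three more results. The first is due to Postle and Thomas \cite{PT1}. The second is a case of \cite[Lemma 2.3]{PT1}, which is derived there from work of Thomassen \cite{T07}.

\begin{theorem}\label{two}
A plane graph is $L$-colorable if two vertices of its outer face have lists of size at least two, the other vertices of the outer face have lists of size at least three, and all remaining vertices have lists of size at least five.
\end{theorem}

\begin{theorem}\label{onebad}
Let $G$ be a plane graph whose outer cycle contains the path $P=p_1p_2p_3$. Suppose that $p_1p_3\notin E(G)$ and that $p_2$ has no neighbor on the outer cycle other than $p_1,p_3$. If the vertices of the outer cycle not in $P$ have lists of size at least three, and those off the outer cycle have lists of size at least five, then at most one proper coloring of $P$ fails to extend to $G$.
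\end{theorem}

Let $R$ be a nonempty proper subgraph of $G$. We call $G$ \emph{$R$-critical} if, for every proper subgraph $G'$ of $G$ containing $R$, some $L$-coloring of $R$ extends to $G'$ but not to $G$. The third result is the linear bound of Postle and Thomas \cite[Theorem 3.18]{PThyp}, restated in \cite{P19}.

\begin{theorem}\label{linear}
There is a constant $c\geq 1$ such that, if $G$ is embedded on a surface of Euler genus $g$ and is $R$-critical for lists of size at least five, then $|V(G)|\leq c(|V(R)|+g)$.
\end{theorem}

Theorem \ref{linear} is a substantial result. The proof in \cite{N3} also depends on \cite{PThyp}, through a consequence of Theorem \ref{linear} about two distant precolored cycles. However, Theorem \ref{linear} says nothing about lists of size three. If we precolor the special faces in order to apply it, we obtain a bound in terms of their total length, which is arbitrary. The work in this paper is to remove that dependence.

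Sections \ref{secpocket} and \ref{secsweep} prove Theorem \ref{screen}, about one precolored path in the plane, without using Theorem \ref{linear}. Sections \ref{secmin} and \ref{secend} deduce Theorem \ref{main}.

\section{Pockets}\label{secpocket}

\begin{defn}\label{defpocket}
A \emph{pocket} is a plane graph $H$ with outer cycle $P\cup Q$, together with lists on the vertices of $H-P$. Here $P=p_1\cdots p_k$ and $Q$ are paths sharing only their ends, $k\geq 3$, and we require that
\begin{enumerate}
\item the internal vertices of $Q$ have lists of size three, and the vertices off the outer cycle have lists of size five; and
\item for every nonempty $X\subseteq V(H-P)$, some assignment of colors to $V(H)\setminus X$ does not extend to $X$.
\end{enumerate}
We call $P$ the \emph{front} and the vertices of $H-P$ \emph{free}. A free vertex is \emph{weak} if it lies on $Q$, and \emph{strong} otherwise. We order $Q$ from $p_1$ to $p_k$.
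\end{defn}

Let $P'$ be a path on at least three vertices that meets $Q$ exactly in its ends. Then $P'$ and the subpath of $Q$ between its ends bound a pocket $H(P')$ with front $P'$. It contains all neighbors of its free vertices.

\begin{defn}
A set $Y$ of vertices \emph{screens} a pocket $H$ if every vertex that can be reached from a weak vertex by a path in $H-Y$ is free and has a neighbor on $Q$.
\end{defn}

Screens can be combined: $Y$ screens $H$ if each weak vertex of $H$ either lies in $Y$ or is a weak vertex of some $H(P')$ screened by a subset of $Y$. Our intermediate result is the following.

\begin{theorem}\label{screen}
Every pocket whose front has $k$ vertices is screened by a set of at most $50k$ vertices.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{basic}
In a pocket, $Q$ has no chord, and no cycle of length at most four has a vertex in its interior. If $k=3$, then $V(P)$ screens the pocket.
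\end{lemma}

\begin{proof}
By Observation \ref{improper}, the vertices cut off from the front by a chord of $Q$, or those inside a cycle of length at most four, would form a set $X$ violating 2) of Definition \ref{defpocket}.

For $k=3$, we show by induction on $|V(H)|$ that every free vertex has a neighbor on $Q$. If $p_2$ has a weak neighbor $q$, apply induction to $H(p_1p_2q)$ and $H(qp_2p_3)$. If a strong vertex $x$ is adjacent to $p_1,p_2,p_3$, apply induction to $H(p_1xp_3)$, which contains every free vertex of $H$. Otherwise, assign any colors to $P$, remove them from the lists of the neighbors, and delete $P$. Strong vertices keep at least three colors, and only the first and last weak vertices lose any. By Theorem \ref{two}, or by Theorem \ref{thom} if there is at most one weak vertex, the assignment extends. Hence there are no free vertices in this case.
\end{proof}

Now let $pyr$ be a path in a pocket $H$, with $p$ on $Q$, $y$ strong and $r$ weak. Given colors on $p$ and $y$, call a color of $L(r)$ \emph{good} if $r$ receives it in some extension of this assignment to the rest of $H(pyr)$. Observation \ref{improper} gives one good color. The next lemma says that a careful choice for $y$ usually gives two.

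\begin{lemma}\label{freeze}
For each such path $pyr$, there is a set $B$ of two colors with the following property. If $p$ has color $a$ and $\{b,b'\}\neq B$, then $y$ can be given a color from $L(y)\setminus\{a,b,b'\}$ so that $r$ has at least two good colors.
\end{lemma}

\begin{proof}
Let $q$ be the first neighbor of $y$ met after $p$ when walking along $Q$ toward $r$. Let $B$ consist of two colors of $L(y)\setminus L(q)$. We first color $y$ so that $q$ has two good colors with respect to $pyq$.

Suppose $p$ and $q$ are adjacent, so that $H(pyq)$ is a triangle by Lemma \ref{basic}. If $a\notin L(q)$, any color of $L(y)\setminus\{a,b,b'\}$ will do. If $a\in L(q)$, use a color of $B\setminus\{b,b'\}$. Either way, $q$ loses at most one color.

Suppose $p$ and $q$ are not adjacent. By Theorem \ref{onebad}, at most one proper coloring of $pyq$ fails to extend to $H(pyq)$. Since $|L(y)\setminus\{a,b,b'\}|\geq 2$, we can color $y$ so as to avoid that coloring. Then every color of $L(q)$ other than that of $y$ is good.

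If $q=r$, we are done. Otherwise, give $q$ the list consisting of two good colors and the color of $y$. Give $r$ any color of $L(r)$ other than that of $y$. Theorem \ref{thom}, with $S=\{y,r\}$, colors $H(qyr)$. In this coloring $q$ has a good color, so it extends to $H(pyq)$. Hence at least two colors are good for $r$.
\end{proof}

\section{Completing the proof of Theorem \ref{screen}}\label{secsweep}

Put $f(3)=3$ and $f(k)=25(2k-7)$ for $k\geq 4$. We show by induction on $k$ that $f(k)$ vertices suffice. The case $k=3$ is in Lemma \ref{basic}. So let $H$ be a pocket with $k\geq 4$. We may assume that it has a weak vertex.

We move the front through $H$, keeping its length fixed, until the induction hypothesis applies. Throughout, $p_1\cdots p_k$ denotes the current front, and \emph{free}, \emph{weak} and \emph{strong} refer to the pocket it bounds. Call the front \emph{split} if at least one of the following fails.
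\begin{enumerate}[label=(\alph*)]
\item The neighbors on the front of each strong vertex lie among three consecutive vertices.
\item The neighbors on the front of each weak vertex lie all in $\{p_1,p_2\}$ or all in $\{p_{k-1},p_k\}$.
\end{enumerate}

\begin{claim}\label{split}
If the front is split, then its pocket is screened by at most $f(k)-18$ vertices.
\end{claim}

\begin{proof}
If (a) fails, rerouting the front through the offending vertex gives a shorter front with the same weak vertices. So $f(k-1)\leq f(k)-18$ vertices suffice.

Suppose (b) fails at $q$, and let $p_i$ and $p_\ell$ be the first and last neighbors of $q$ on the front. Then $i\leq\ell$, $i\leq k-2$ and $\ell\geq 3$. The paths $p_1\cdots p_iq$ and $qp_\ell\cdots p_k$ have $k_1,k_2\leq k-1$ vertices, where $k_1+k_2\leq k+3$. Every weak vertex other than $q$ is weak in the pocket of one of these paths. (A path with two vertices is an edge of $Q$ and can be ignored.) Take $q$ together with screens of these pockets. If $k_1,k_2\geq 4$, this uses at most $1+f(k_1)+f(k_2)\leq f(k)-24$ vertices. Otherwise it uses at most $4+f(k-1)\leq f(k)-18$.
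\end{proof}

While the front is not split, we allow the following moves.
\begin{enumerate}
\item A \emph{step} replaces $p_i$ by a strong vertex adjacent to $p_{i-1},p_i,p_{i+1}$. By Lemma \ref{basic}, no other free vertex is cut off.
\item A \emph{left slide}, available when $p_2$ has a weak neighbor, replaces $p_1$ by the last such neighbor $q$. It cuts off the pocket $H(p_1p_2q)$. A \emph{right slide} is defined symmetrically.
\end{enumerate}
Each move reduces the number of free vertices. By (b), the vertex $q$ in a left slide is not adjacent to $p_k$, so a weak vertex always remains.

We make moves in any order, grouped into \emph{rounds}, subject to one rule. If two left slides have been made in the current round and a third is available, we do not make it. Instead we \emph{freeze} the left end, which forbids left slides from then on, and start a new round. The right end is treated in the same way. We stop when the front is split or nothing more can be done. There are at most four slides in the first round, two in the second and none in the third.

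\begin{claim}\label{ends}
The final front is split.
\end{claim}

\begin{proof}
Suppose not, so that (a) and (b) hold throughout. We show that every assignment of colors to the original front extends to the rest of $H$, contrary to Definition \ref{defpocket}.

We first describe a frozen end, say the left. Let $y$ be the vertex $p_2$ at the moment of freezing, and let $r$ be its last weak neighbor. The edge $yr$ separates $p_1$ from $p_3,\ldots,p_k$. So no later step replaces $y$ or uses a vertex of $H(p_1yr)$. By planarity and (b), every later right slide stops at a vertex after $r$. Thus $p_1$ and $y$ stay on the front, and $r$ stays weak.

Immediately after a left slide, $p_2$ has no weak neighbor. Hence, in the round that ends with the freeze, $p_2$ is replaced in a step between the two left slides, and again after the second. So $y$ entered the front by a step after the last left slide, and the vertex $u$ that it replaced also entered by a step in this round. When $y$ entered, its neighbors on the front were $p_1$, $u$, and the vertex $w$ then in third position. Since $k\geq 4$, only steps change the third position. Therefore, whichever of $u,w$ reached the front later, call it $v$, entered by a step in this round. Let $B$ be the set that Lemma \ref{freeze} gives for $p_1yr$.

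Now assign any colors to the original front, and color along the moves in order. In a slide, color the pocket being cut off, including the new end $q$, by Observation \ref{improper}. By (b), $q$ has no colored neighbor outside that pocket. In a step, the new vertex has exactly three colored neighbors by (a), so at least two colors are available for it.

For each frozen end we use this freedom twice. We color $v$ so that the colors of $u$ and $w$ do not form the set $B$. Later we color $y$ by Lemma \ref{freeze}, so that $r$ has two good colors. These choices do not conflict if both ends are frozen, because the vertices concerned enter in different rounds.

It remains to color the free vertices of the final pocket. If the left end is frozen, set aside the free vertices of $H(p_1yr)$ and give $r$ a list of two good colors. If it is not frozen, then $p_2$ has no weak neighbor. In that case let $r$ be the first weak vertex, which has only $p_1$ as a colored neighbor and so keeps two colors. Define $r'$ in the same way at the right end. By (b) and planarity, $r$ comes strictly before $r'$.

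The weak vertices between $r$ and $r'$ have no colored neighbors, by (b), the choice of $r$ and $r'$, and the absence of chords of $Q$. Each strong vertex has at most two colored neighbors, by (a) and because no step is available. When the front is deleted, all remaining vertices with a colored neighbor lie on the outer face. Theorem \ref{two} therefore colors every free vertex not set aside. The vertices set aside can then be colored, by the definition of a good color.
\end{proof}

At most six pockets were cut off by slides, and by Lemma \ref{basic} each is screened by the three vertices of its front. By Claims \ref{split} and \ref{ends}, the final pocket is screened by at most $f(k)-18$ vertices. The union of these sets screens $H$ and has at most $f(k)\leq 50k$ vertices. This proves Theorem \ref{screen}.\qed

\section{Properties of a Minimal Counterexample}\label{secmin}

Let $c$ be as in Theorem \ref{linear} and put $\theta=c/(c+1)$. Fix an integer $j\geq 3$ and constants $C,D$ with
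\[
202j(c+1)\theta^{j-3}\leq\tfrac12,\qquad C=3232j^2(c+1)(c+2),\qquad D=4C+12.
\]
Suppose that Theorem \ref{main} fails for this $D$ and a graph $G_0$ on a surface $\Sigma$. Let $G$ be a minimal induced subgraph of $G_0$ that is not $L$-colorable. Then $G$ is connected, and for every nonempty $X\subseteq V(G)$, some coloring of $G-X$ does not extend to $X$.

\begin{lemma}\label{iso}
Let $X\subsetneq V(G)$ consist of vertices with lists of size at least five. If the graph formed by the edges of $G$ with an end in $X$ embeds on a surface of Euler genus $g'$, then $|X|\leq c(|N(X)|+g')$.
\end{lemma}

\begin{proof}
Assume $X\neq\varnothing$. Let $G'$ be a minimal spanning subgraph of $G$ that is not $L$-colorable. Let $A$ consist of $X\cup N(X)$ and the edges of $G'$ with an end in $X$, and let $R$ be the edgeless graph on $N(X)$. Given $R\subseteq A'\subsetneq A$, delete from $G'$ everything in $A$ but not in $A'$, and color what remains. The resulting coloring of $R$ extends to $A'$. It does not extend to $A$, since $G'$ is not colorable. So $A$ is $R$-critical, and it stays so when the lists on $R$ are enlarged. Now apply Theorem \ref{linear}.
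\end{proof}

For each $F_i$ that meets $G$, place a new vertex, called a \emph{hub}, in the face of $G_0$ bounded by $F_i$, and join it to every vertex of $F_i\cap G$. If no $F_i$ meets $G$, add one hub joined to a single vertex of $G$. Call the resulting graph $G^+$. Hubs are never colored, and $N(X)$ always refers to $G$. For each hub, \emph{mark} one or two of its neighbors, in such a way that every $x_i$ and $y_i$ in $G$ is marked.

Distinct hubs are at distance greater than $D$ in $G^+$. Every noncontractible cycle of $G^+$ has length at least $Dg$, since it can be perturbed to meet $G_0$ only in its own vertices. In particular, closed walks of length less than $D$ are contractible.

The \emph{level} of a vertex is its distance in $G^+$ from the set of hubs. Give each vertex of $G$ a parent one level lower, and let $T(v)$ be the path from $v$ to a hub obtained by following parents. The vertex of level one on $T(v)$ is the \emph{root} of $v$.

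\begin{defn}
Let $uv$ be an edge of $G$ whose ends have different roots and level at most $j$. Then $T(u)$ and $T(v)$ end at the same hub, and with $uv$ they form a cycle of length at most $2j+1<D$. The closed disc bounded by this cycle is a \emph{cap}. (If $\Sigma$ is the sphere, we draw $G^+$ in the plane and take the bounded side. Otherwise the disc is unique.)
\end{defn}

\begin{obs}\label{laminar}
If $v$ lies in a cap, so does $T(v)$. If $v$ is not interior to a cap, then $T(v)$ avoids its interior. Any two caps are nested or have disjoint interiors.
\end{obs}

\begin{proof}
Once $T(v)$ meets the boundary of a cap, it follows that boundary to the hub. This gives the first two statements. They show that the boundary of one cap either lies in another or avoids its interior, according to the position of the defining edge. This gives the third.
\end{proof}

We now pass to a part of $G^+$ in which no cap encloses a hub or a marked vertex. If some cap has a hub in its interior, let $\Delta$ be a minimal such cap. Otherwise let $\Delta=\Sigma$. \emph{From now on, a cap means a cap properly contained in $\Delta$}, so no cap has a hub in its interior. Let $t\geq 1$ be the number of hubs in $\Delta$.

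Let $\mathcal{B}$ be the set of maximal caps with a marked vertex in their interior, so that $|\mathcal{B}|\leq 2t$. Let $J^+$ be the part of $G^+$ drawn in $\Delta$, with the interiors of the caps in $\mathcal{B}$ removed. Let $J$ be $J^+$ without its hubs. Finally, let $S$ consist of the vertices of $J$ that are marked or lie on the boundary of $\Delta$ or of a cap in $\mathcal{B}$. The construction and Observation \ref{laminar} give the following.

\begin{obs}\label{J}
\leavevmode
\begin{enumerate}
\item $J^+$ contains $T(v)$ for each $v\in V(J)$. It is connected, since walks in $G^+$ can be rerouted along the boundaries of $\Delta$ and of the caps in $\mathcal{B}$.
\item $|S|\leq 2t+2j(2t+1)\leq 8jt$. The vertices of $S$ have level at most $j$ and are interior to no cap, and every hub of $J^+$ has a neighbor in $S$.
\item If $v\in V(J)\setminus S$, then every edge of $G$ at $v$ lies in $J$. Moreover $|L(v)|\geq 3$, and $|L(v)|\geq 5$ unless $v$ has level one.
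\end{enumerate}
\end{obs}

Put $g'=g$ if $J^+$ has a noncontractible cycle. Otherwise $J^+$ is planar, and we put $g'=0$. By Lemma \ref{iso},
\begin{equation}\label{isoJ}
|X|\leq c(|N(X)|+g')\quad\text{for every $X\subseteq V(J)\setminus S$ with no vertex of level one.}
\end{equation}

\section{Completing the proof of Theorem \ref{main}}\label{secend}

Let $n_i$ be the number of vertices of $J$ of level at least $i$. We first use Theorem \ref{screen} to separate the special faces from the rest of $J$ by a small set.

\begin{prop}\label{sep}
There is a set $Y\subseteq V(J)$ with $|Y|\leq 201j(n_j+|S|)$ that meets every path of $J$ from level one to level three.
\end{prop}

\begin{proof}
Call a vertex of $J$ \emph{exposed} if it is interior to no cap. The root of an exposed vertex is exposed, and so is every vertex of $J$ on the boundary of a maximal cap. For an exposed root $q$, let $U_q$ be the set of exposed vertices of level at most $j$ with root $q$. Call $q$ \emph{heavy} if $U_q$ contains a vertex of level $j$ or a vertex of $S$. There are at most $n_j+|S|$ heavy roots, and there is at least one at each hub.

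The edges from a hub $z$ to its exposed roots divide a neighborhood of $z$ into angles. Each maximal cap containing $z$ fills exactly one of these angles. Let $a$ be a heavy root at $z$, and let $b$ be the next heavy root around $z$, where possibly $b=a$. Let $X$ consist of
\begin{enumerate}
\item the sets $U_q$, for the exposed roots $q$ strictly between $a$ and $b$; and
\item the vertices of $J$ interior to the maximal caps between $a$ and $b$.
\end{enumerate}
Then $X\cap S=\varnothing$. Every vertex of level one in $J$ is a heavy root or lies in one of these sets $X$, and there is one set for each heavy root. We put the heavy roots in $Y$. It then suffices to find, for each $X$, at most $200j$ vertices meeting every path from a vertex of level one in $X$ to level three. We may assume that $X$ has a vertex of level one.

\begin{claim}\label{tree}
There are $u\in U_a$ and $v\in U_b$ such that $N(X)$ lies in the tree $T^*=T(u)\cup T(v)$.
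\end{claim}

\begin{proof}
If a maximal cap fills the angle just after $a$, let $T(u)$ be its side along that edge to $a$. Otherwise let $u=a$. Define $v$ in the same way from the angle just before $b$. The boundary vertices of every maximal cap between $a$ and $b$ then lie in $X\cup V(T^*)$. This deals with the neighbors of the vertices in 2).

Let $x\in U_q$ be as in 1), and let $x'$ be a neighbor of $x$. Since $q$ is not heavy, $x'$ lies in $J$ and has level at most $j$. If $x'\notin U_q$, then either $x'$ is interior to a cap, or the edge $xx'$ defines a cap. (It does not define $\Delta$, as $x\notin S$.) In both cases $x$ and $x'$ lie in a common maximal cap. As $x$ is exposed, it lies on the boundary of that cap, which therefore fills an angle next to $q$. So $x'\in X\cup V(T^*)$.
\end{proof}

Let $A$ consist of $T^*$, $X$, and all edges of $G^+$ with an end in $X$. Every cycle of $A$ is contractible. Indeed, after rerouting along the boundaries of caps, it uses only vertices within distance $j$ of $z$. It is then a product of closed walks of length at most $2j+1$ based at $z$. So we may draw $A$ on the sphere with the same cyclic order at $z$.

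Cut the sphere open along $T^*$. (If $T^*$ is a single edge, first attach a pendant edge at $a$.) This gives a disc containing $X$, bounded by a cycle of length at most $4j$ made of copies of the vertices of the tree. All edges from $z$ to $X$ lie between $a$ and $b$, so they end at a single copy of $z$. Delete that copy, and join its neighbors in order into a path $Q$, redrawing any edge that is already present. The ends of $Q$ are copies of $a$ and $b$. Shrink the lists on $X$ to size three at level one, and to size five elsewhere.

The result is a pocket whose front has fewer than $4j$ vertices. Its free vertices are those of $X$, and its weak vertices are those of level one in $X$. Condition 2) of Definition \ref{defpocket} follows from the minimality of $G$: we give each copy of a vertex of $G$ the color of the original, and new edges and smaller lists only make extension harder.

By Theorem \ref{screen}, at most $200j$ vertices screen this pocket. Take the vertices of $J$ that they represent. A path of $J$ that starts at a weak vertex and avoids these vertices stays in $X$, among the vertices with a neighbor on $Q$. All such vertices have level at most two.
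\end{proof}

The next bound does not involve the lengths of the special faces.

\begin{prop}\label{count}
$n_3\leq C(t+g')$.
\end{prop}

\begin{proof}
Put $s=|S|+g'$, and let $Y$ be as in Proposition \ref{sep}. Let $X$ be the union of the components of $J-(Y\cup S)$ that contain a vertex of level at least three. Then $X$ has no vertex of level one, and $N(X)\subseteq Y\cup S$. By \eqref{isoJ},
\begin{equation}\label{up}
n_3\leq |X|+|Y\cup S|\leq(c+1)(|Y|+s)\leq 202j(c+1)(n_j+s).
\end{equation}
Next, for $i\geq 3$, apply \eqref{isoJ} to the vertices of $J-S$ of level greater than $i$. Their other neighbors lie in $S$ or at level $i$. Hence $n_{i+1}\leq |S|+c(n_i-n_{i+1}+s)$, which gives $n_{i+1}\leq\theta n_i+s$. Iterating,
\[
n_j\leq\theta^{j-3}n_3+(c+1)s.
\]
By \eqref{up} and the choice of $j$, we get $n_3\leq\frac12 n_3+202j(c+1)(c+2)s$. Since $s\leq 8j(t+g')$, the bound follows.
\end{proof}

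It remains to compare this with the distance and face-width hypotheses.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $t\geq 2$. Since $J^+$ is connected, for each of its hubs $z$ and each integer $i$ with $3\leq i\leq D/2$, it contains a vertex at distance exactly $i$ from $z$ in $G^+$. These vertices are distinct and have level at least three. So $n_3\geq(D/2-3)t\geq 2Ct$, and Proposition \ref{count} gives $t\leq g'$. Thus either $t=1$ and $g'=0$, or $1\leq t\leq g'=g$.

In the second case, $J^+$ has a noncontractible cycle. So some fundamental cycle of a breadth-first spanning tree of $J^+$ is noncontractible, and it has length at least $Dg$. Hence $J^+$ contains a shortest path with at least $Dg/2$ vertices. Two vertices of $J^+$ within distance two of the same hub are at distance at most four in $J^+$. This path therefore has at most $5t$ vertices of level at most two. It follows that
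\[
(2C+6)g=Dg/2\leq n_3+5t\leq C(t+g)+5t\leq(2C+5)g,
\]
which is impossible.

So $t=1$ and $g'=0$. Then $\Delta=\Sigma$, since otherwise $\Delta$ would contain two hubs. Thus $G^+$ has exactly one hub. It has no noncontractible cycle, because such a cycle could be rerouted around the caps in $\mathcal{B}$ into $J^+$. Hence $G^+$ is planar, and $G$ can be drawn in the plane with all neighbors of the hub on its outer face. As $G$ is an induced subgraph of $G_0$, the vertices $x_i,y_i$ are adjacent in $G$ if both belong to it. By Theorem \ref{thom}, $G$ is $L$-colorable, a contradiction.
\end{proof}

\end{document}
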